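\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimP}{\dim_{\rm P}}
\newcommand{\dimB}{\overline{\dim}_{\rm B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Level sets of H\"older functions]{Dimension profiles of level sets of H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon[0,1]^d\to[0,1]$ be an $\alpha$-H\"older surjection. We solve the two prescription problems of Esser and Seuret for the level sets of $f$. First, a function $\Phi\colon[0,1]\to[d-1,d]$ has the form $y\mapsto\dimH f^{-1}(y)$ if and only if every set $\{\Phi>\beta\}$ is an $F_\sigma$ set of packing dimension at most $(d-\beta)/\alpha$. Second, we determine all level-set spectra. We also characterize the packing dimensions of the level sets. Here the condition is the dual one: the superlevel sets are analytic, and the bound is on their Hausdorff dimension. The results cover continuous and Lipschitz functions, and the first one has a version for smooth functions of one variable.
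\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-constant continuous real function on $[0,1]^d$, normalized so that its range is $[0,1]$. Its level sets are
$$
L_f(y):=\{x\in[0,1]^d:f(x)=y\},\qquad y\in[0,1].
$$
We call the functions
$$
\Phi_f(y):=\dimH L_f(y)\quad\text{and}\quad\Psi_f(y):=\dimP L_f(y)
$$
the \emph{Hausdorff profile} and the \emph{packing profile} of $f$. Here $\dimH$ and $\dimP$ are the Hausdorff and packing dimensions, and $\dimB$ will be the upper box dimension; see \cite{BP}. The empty set has dimension $-\infty$. For $0<y<1$ the set $L_f(y)$ separates the cube, so both profiles take values in $[d-1,d]$ there.

The size of level sets has been studied for many particular and typical functions. We mention Perkins \cite{P} for Brownian motion, Kirchheim \cite{Ki} for generic continuous maps, and Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK} for prevalent H\"older functions. For the Takagi function, Lagarias and Maddock \cite{LM} measured the set of levels at which the profile is large. Information of this kind is recorded by the \emph{level-set spectrum}
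$$
S_f(\beta):=\dimH\{y\in[0,1]:\Phi_f(y)=\beta\},\qquad\beta\in[d-1,d].
$$

Esser and Seuret \cite{ES} recently posed the two inverse problems: which profiles, and which spectra, can be prescribed for an $\alpha$-H\"older function? They proved the restriction
\begin{equation}\label{eq:ES}
\dimH\{\Phi_f\geq\beta\}\leq\frac{d-\beta}{\alpha},
\end{equation}
which has content only above the critical value $\beta=d-\alpha$. Below this value they realized all continuous profiles with values in $(d-1,d-\alpha)$, and all continuous spectra on compact subintervals of $(d-1,d-\alpha)$. Above it they realized the continuous profiles $K\to[d-\alpha,d-\alpha s]$ on a compact set $K$ of Assouad dimension $s<1$, with a refinement involving the Assouad dimensions of the superlevel sets. They also realized the continuous spectra on $[d-\alpha,\beta_0]$ which do not exceed the constant $(d-\beta_0)/\alpha$. When $f$ is only required to be continuous, they obtained all continuous profiles and spectra.

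In this paper we give necessary and sufficient conditions for both problems, without assuming that the prescribed function is continuous. For profiles, the correct condition involves neither the Hausdorff nor the Assouad dimension of the set of levels, but its packing dimension.

\subsection{Main results}

For $\alpha\geq0$, let $\cF_d^\alpha$ be the set of surjections $f\colon[0,1]^d\to[0,1]$ which are continuous if $\alpha=0$, $\alpha$-H\"older if $0<\alpha\leq1$, and of class $C^{k,\gamma}$ if $\alpha=k+\gamma$ with $k\in\N=\{1,2,\ldots\}$ and $0<\gamma\leq1$. An upper bound on the dimension of a set is regarded as satisfied when the set is empty.

Our first result describes all Hausdorff profiles.

\begin{thm}\label{thm:H}
Let $0\leq\alpha\leq1$ and $\Phi\colon[0,1]\to[d-1,d]$. There is $f\in\cF_d^\alpha$ with $\Phi_f=\Phi$ if and only if for every $\beta\in[d-1,d)$
\begin{equation}\label{eq:H}
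\{\Phi>\beta\}\text{ is an $F_\sigma$ set}\quad\text{and}\quad\alpha\dimP\{\Phi>\beta\}\leq d-\beta.
\end{equation}
\end{thm}

If $d\geq2$, the two extreme levels of a function may have dimension less than $d-1$. Condition \eqref{eq:H} is necessary in that case too, and it does not depend on the values at $0$ and $1$. So the theorem lists all profiles on $(0,1)$.

\begin{cor}\label{cor:compact}
Let $0\leq\alpha\leq1$, let $K\subseteq[0,1]$ be compact and let $\Phi\colon K\to[d-1,d]$ be continuous. There is $f\in\cF_d^\alpha$ with $\Phi_f=\Phi$ on $K$ if and only if
$$
\alpha\dimP\{y\in K:\Phi(y)>\beta\}\leq d-\beta\quad\text{for every }\beta\in[d-1,d).
$$
\end{cor}

For example, on a compact set of packing dimension $0$ every continuous profile occurs, even if the Assouad dimension is $1$. If instead $\dimH K=0$ and $\dimP K=1$, then \eqref{eq:ES} says nothing about the levels in $K$, but \eqref{eq:H} forces $\inf_K\Phi_f\leq d-\alpha$.

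As explained in \cite[Section 1]{ES}, the multifractal spectrum of a multifractional Brownian motion with an $\alpha$-H\"older Hurst function $H$, where $\alpha>\max H$, is almost surely the Hausdorff profile of $H$. Up to an affine change of the variable $y$, Theorem~\ref{thm:H} therefore describes the spectra of all such processes with non-constant $H$.

For $C^k$ functions of one variable, the sharp analogue of \eqref{eq:ES} is due to Armstrong and O'Farrell; see \cite[Section 1]{ES}. To characterize the profiles of smooth functions one more condition is needed. It is the gap condition of Bates and Norton \cite{BN} for sets of critical values.

\begin{thm}\label{thm:smooth}
Let $d=1$, $\alpha>1$ and $\Phi\colon[0,1]\to[0,1]$. There is $f\in\cF_1^\alpha$ with $\Phi_f=\Phi$ if and only if \eqref{eq:H} holds for every $\beta\in[0,1)$ and the closure $Z$ of $\{\Phi>0\}$ satisfies
\begin{equation}\label{eq:gap}
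Z\text{ is Lebesgue null}\quad\text{and}\quad\sum_U|U|^{1/\alpha}<\infty,
\end{equation}
where $U$ runs over the components of $[0,1]\setminus Z$.
\end{thm}

Next we solve the prescription problem for the spectrum.

\begin{thm}\label{thm:S}
Let $0\leq\alpha\leq1$, let $S\colon[d-1,d]\to[0,1]\cup\{-\infty\}$ and put $D:=\{S\geq0\}$. There is $f\in\cF_d^\alpha$ with $S_f=S$ if and only if the following hold:
\begin{enumerate}[{\bf (i)}]
\item $\{S>t\}$ is analytic for every $t\in\R$;
\item $\alpha S(\beta)\leq d-\beta$ for every $\beta\in D$;
\item $S$ takes the value $1$, or $D\cap[d-1,d-\alpha]$ is uncountable.
\end{enumerate}
\end{thm}

In particular, for $0<\alpha<1$ every continuous $S$ with $0\leq S(\beta)\leq\min\{1,(d-\beta)/\alpha\}$ is a spectrum. Thus a single function attains this upper bound at all $\beta$.

Our last result concerns the packing profile. The two dimensions exchange their roles, and the only relation between the two profiles is the obvious inequality.

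\begin{thm}\label{thm:P}
Let $0\leq\alpha\leq1$ and $\Phi,\Psi\colon[0,1]\to[d-1,d]$. There is $f\in\cF_d^\alpha$ with $\Phi_f=\Phi$ and $\Psi_f=\Psi$ if and only if $\Phi\leq\Psi$ and, for every $\beta\in[d-1,d)$, we have \eqref{eq:H} and
\begin{equation}\label{eq:P}
\{\Psi>\beta\}\text{ is analytic}\quad\text{and}\quad\alpha\dimH\{\Psi>\beta\}\leq d-\beta.
\end{equation}
\end{thm}

For example, there is a Lipschitz function on $[0,1]$ whose level sets have packing dimension $1$ at the Liouville numbers and $0$ at all other levels. No continuous function does the same for the Hausdorff dimension, since the Liouville numbers do not form an $F_\sigma$ set. Analytic sets first appeared in this context in the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS} on values taken uncountably often; see \cite{DD} for smooth functions.

\section{Properties of level sets}

We use three standard facts about packing dimension; see \cite{T} and \cite[Chapters 2 and 3]{BP}.
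\begin{enumerate}[(P1)]
\item An $F_\sigma$ set of packing dimension less than $s$ is a countable union of compact sets of upper box dimension less than $s$.
\item Let $M\neq\emptyset$ be compact, with $\dimB(M\cap V)\geq s$ for every open set $V$ meeting $M$. Then $\dimP M\geq s$. Conversely, every compact set of packing dimension greater than $s$ contains such an $M$.
\item Taking the product with $[0,1]^{d-1}$ adds $d-1$ to both the Hausdorff and the packing dimension.
\end{enumerate}

The following lemma gives the necessity of \eqref{eq:H} and \eqref{eq:P}. Its measurability statements go back to Mattila and Mauldin \cite{MM}, and the bound for $Y'$ is what the proof of \eqref{eq:ES} in \cite{ES} yields. The bound for $Y$ uses the fact that a set of positive Hausdorff content is large at every scale.

\begin{lem}\label{lem:upper}
Let $F\subseteq[0,1]^d$ be compact, let $g\colon F\to\R$ be continuous and let $0\leq\beta<d$. Put
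$$
Y:=\{y:\dimH g^{-1}(y)>\beta\},\qquad Y':=\{y:\dimP g^{-1}(y)>\beta\}.
$$
Then $Y$ is an $F_\sigma$ set and $Y'$ is analytic. If moreover $|g(x)-g(x')|\leq C|x-x'|^\alpha$ on $F$ for some $C,\alpha>0$, then
$$
\dimP Y\leq\frac{d-\beta}{\alpha}\quad\text{and}\quad\dimH Y'\leq\frac{d-\beta}{\alpha}.
$$
\end{lem}

\begin{proof}
Let $\mathcal H^s_\infty$ denote Hausdorff content. The set $Y$ is the union of the sets
$$
Y_{s,m}:=\{y:\mathcal H^s_\infty(g^{-1}(y))\geq1/m\}
$$
over $m\in\N$ and rational $s\in(\beta,d)$. An open cover of $g^{-1}(y)$ also covers $g^{-1}(y')$ for all $y'$ near $y$. Hence $Y_{s,m}$ is closed.

For fixed $s$, consider the pairs $(y,M)$ where $M\subseteq g^{-1}(y)$ is a compact set with the property in (P2). It suffices to test $V$ from a countable base. The largest number of points of $M\cap V$ at mutual distances greater than $2^{-j}$ is lower semicontinuous in $M$ for the Hausdorff metric. So these pairs form a Borel set. By (P2), $Y'$ is the union of the projections of these sets over rational $s>\beta$, and it is analytic.

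Now assume the H\"older bound. Let $n_j(y)$ be the number of closed dyadic subcubes of $[0,1]^d$ of side $2^{-j}$ which meet $g^{-1}(y)$, and let $\rho_j:=C(\sqrt d\,2^{-j})^\alpha$. If $|y-y'|>\rho_j$, no such cube meets both $g^{-1}(y)$ and $g^{-1}(y')$. Taking a maximal separated subset, we see that for every $t>0$ the set $\{n_j\geq t\}$ is covered by at most $2^{jd}/t$ intervals of length $2\rho_j$.

If $y\in Y_{s,m}$, then $n_j(y)\geq m^{-1}d^{-s/2}2^{js}$ for all $j$. Thus $\dimB Y_{s,m}\leq(d-s)/\alpha$, which proves the first bound. If $y\in Y'$, then $n_j(y)\geq2^{j\beta}$ for infinitely many $j$. The second bound follows, since $\sum_j2^{j(d-\beta)}\rho_j^u<\infty$ for $u>(d-\beta)/\alpha$.
\end{proof}

The next lemma is the necessity part of Theorem~\ref{thm:smooth}. The gap condition is as in \cite{BN}, and we include its short proof.

\begin{lem}\label{lem:smooth}
Let $\alpha>1$ and $f\in\cF_1^\alpha$. Then $\Phi_f$ satisfies \eqref{eq:H} for every $\beta\in[0,1)$, and the closure $Z$ of $\{\Phi_f>0\}$ satisfies \eqref{eq:gap}.
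\end{lem}

\begin{proof}
Write $\alpha=k+\gamma$ as above, and let $F$ be the compact set where $f',\ldots,f^{(k)}$ all vanish. By Taylor's formula, $|f(x)-f(x')|\leq C|x-x'|^\alpha$ on $F$. By repeated use of Rolle's theorem, every non-isolated point of a level set belongs to $F$, so $L_f(y)\setminus F$ is countable. Lemma~\ref{lem:upper} applied to $f|_F$ gives \eqref{eq:H}, and we also get $Z\subseteq f(F)$.

Let $z_0<\dots<z_n$ be points of $Z$. Choose one preimage of each in $F$, and list these preimages in increasing order as $x_0<\dots<x_n$. Any $m$ of the intervals $(z_{j-1},z_j)$ split the points $z_j$ into $m+1$ classes. The walk $f(x_0),\ldots,f(x_n)$ visits every class, so at least $m$ of its steps cross one of these $m$ intervals. By Hall's marriage theorem, we can assign to each interval a different step crossing it. Hence
$$
\sum_{j=1}^n(z_j-z_{j-1})^{1/\alpha}\leq\sum_{i=1}^n|f(x_i)-f(x_{i-1})|^{1/\alpha}\leq C^{1/\alpha}.
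$$
This bounds the sum in \eqref{eq:gap}. It also gives $\dimB Z\leq1/\alpha<1$, so $Z$ is null.
\end{proof}

\section{Hausdorff profile}

\subsection{Gluing}

Our functions are assembled from countably many pieces. An \emph{$\alpha$-block} is a pair $(F,g)$, where $F\subset\R$ is non-empty and compact and $g\colon F\to[0,1]$ is continuous; if $\alpha>0$, we also require
$$
|g(x)-g(x')|\leq|x-x'|^\alpha\quad\text{for all }x,x'\in F.
$$
Its \emph{width} is $\diam F$. If the inequality holds only up to a constant factor, we obtain an $\alpha$-block by dilating $F$.

We shall place the blocks on the line in the order of their values, by means of the following lemma.

\begin{lem}\label{lem:layout}
Let $Z\subset\R$ be compact and let $\tau\colon Z\to[0,T]$ be continuous and non-decreasing. Let $(z_i,w_i)$ be finitely or countably many pairs with $z_i\in Z$, $w_i>0$ and $W:=\sum_iw_i<\infty$. Then there are closed intervals $I_i\subseteq[0,T+3W]$ with $|I_i|=w_i$ such that
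\begin{enumerate}[{\bf (a)}]
\item $\dist(I_i,I_j)\geq w_i+w_j+|\tau(z_i)-\tau(z_j)|$ for $i\neq j$;
\item for every $z$, at most two points are limits of sequences $x_n\in I_{i_n}$ with distinct indices $i_n$ and $z_{i_n}\to z$.
\end{enumerate}
\end{lem}

\begin{proof}
Index the pairs by natural numbers. Write $j\prec i$ if $z_j<z_i$, or if $z_j=z_i$ and $j<i$. Put
$$
a_i:=\tau(z_i)+3\sum_{j\prec i}w_j,\qquad I_i:=[a_i+w_i,a_i+2w_i].
$$
If $i\prec j$, then $a_j-a_i\geq3w_i+\tau(z_j)-\tau(z_i)$, which gives (a).

In (b) we have $x_n-a_{i_n}\to0$. Passing to a subsequence, either $z_{i_n}<z$ for all $n$ or $z_{i_n}\geq z$ for all $n$. By dominated convergence, $a_{i_n}$ tends to $\tau(z)+3\sum_{z_j<z}w_j$ in the first case and to $\tau(z)+3\sum_{z_j\leq z}w_j$ in the second.
\end{proof}

\begin{lem}\label{lem:glue}
Let $\alpha\geq0$. If $\alpha\leq1$, let $Z=[0,1]$. If $\alpha>1$, let $Z\subseteq[0,1]$ be a compact set satisfying \eqref{eq:gap}. Let $(F_i,g_i)$ be at most countably many $\alpha$-blocks with values in $Z$ and finite total width. Then there is $f\in\cF_1^\alpha$ such that for every $y\in[0,1]$
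$$
\dim L_f(y)=\max\Big\{0,\ \sup_i\dim g_i^{-1}(y)\Big\},
$$
both for $\dim=\dimH$ and for $\dim=\dimP$.
\end{lem}

\begin{proof}
Add $0$ and $1$ to $Z$, and add two one-point blocks with these values. Let $o_i:=\diam g_i(F_i)$. If $\alpha>0$, then $o_i\leq(\diam F_i)^\alpha$. If $\alpha=0$, cut the $i$-th block into finitely many compact pieces of oscillation at most $2^{-i}$, renumber the pieces, and contract them so that the total width is finite. Thus in all cases we may assume that $o_i\to0$ if there are infinitely many blocks.

For $\alpha\leq1$ put $\tau(z):=z$. For $\alpha>1$ put $\tau(z):=\sum_{U\subseteq[0,z]}|U|^{1/\alpha}$, with $U$ as in \eqref{eq:gap}. Then $\tau$ is continuous and non-decreasing on $Z$, and for $\alpha>0$
$$
|z-z'|\leq|\tau(z)-\tau(z')|^\alpha\quad\text{for }z,z'\in Z.
$$
For $\alpha>1$ this holds because $Z$ is null, so that $|z-z'|$ is the total length of the components $U$ between $z$ and $z'$.

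Choose $z_i\in g_i(F_i)$, put $w_i:=\diam F_i+2^{-i}$ and apply Lemma~\ref{lem:layout}. Translate $F_i$ into $I_i$, and define $g$ on $X:=\bigcup_iF_i$ by $g|_{F_i}=g_i$. For $x\in F_i$ and $x'\in F_j$ with $i\neq j$,
\begin{equation}\label{eq:three}
|g(x)-g(x')|\leq o_i+o_j+|z_i-z_j|.
\end{equation}
If $\alpha>0$, each term on the right is at most $|x-x'|^\alpha$ by (a). If $\alpha=0$, then (a) shows that $w_i$, $w_j$ and $|z_i-z_j|$ are at most $|x-x'|$, so the right-hand side of \eqref{eq:three} tends to $0$ uniformly as $|x-x'|\to0$. The maps $g_i$ are also uniformly equicontinuous, since $o_i\to0$. In all cases $g$ is uniformly continuous and extends to $F:=\overline X$. For $\alpha>0$ the extension satisfies $|g(x)-g(x')|\leq3|x-x'|^\alpha$.

If $x\in F\setminus X$ and $g(x)=y$, then $x$ is a limit of points $x_n\in F_{i_n}$ with distinct $i_n$, and $z_{i_n}\to y$. By (b), there are at most two such $x$ for each $y$.

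Rescale so that the convex hull of $F$ is $[0,1]$. Fix a strictly increasing $C^\infty$ bijection $\chi$ of $[0,1]$ whose derivatives of all positive orders vanish at $0$ and $1$. Put $f:=g$ on $F$. On a component $(a,b)$ of $[0,1]\setminus F$, write $t=(x-a)/(b-a)$ and put
$$
f(x):=\begin{cases}
g(a)+(g(b)-g(a))\chi(t)&\text{if }g(a)\neq g(b),\\
g(a)\pm(b-a)^{\alpha+1}\chi(t)(1-\chi(t))&\text{if }g(a)=g(b),
\end{cases}
$$
with the sign chosen so that the values stay in $[0,1]$. Then $f$ is continuous and takes the values $0$ and $1$, so it is onto. It takes each value at most twice on $(a,b)$. Hence $L_f(y)$ is the union of similar copies of the sets $g_i^{-1}(y)$ and a countable set. This gives the formula for the dimensions.

It remains to check the regularity when $\alpha>0$. Write $\alpha=k+\gamma$ with an integer $k\geq0$ and $0<\gamma\leq1$. Below, $C$ denotes constants independent of $(a,b)$. On $[a,b]$ we have $|f^{(k+1)}|\leq C(b-a)^{\gamma-1}$, so $f^{(k)}$ is $\gamma$-H\"older there with constant $C$. Taylor's formula at $a$ and $b$, together with the bound for $g$, gives
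$$
|f(x)-f(x_0)|\leq C|x-x_0|^\alpha\quad\text{for }x_0\in F,\ x\in[0,1],
$$
and $|f^{(j)}(x)|\leq C\dist(x,F)^{\alpha-j}$ for $x\notin F$ and $1\leq j\leq k$. By induction on $j$, the derivatives $f^{(j)}$, $1\leq j\leq k$, exist and vanish on $F$. Any two points either lie in one interval $[a,b]$ or have a point of $F$ between them. So these bounds show that $f^{(k)}$ is $\gamma$-H\"older on $[0,1]$.
\end{proof}

\subsection{Compact sets of levels}

We now build blocks over a compact set $K$ with small upper box dimension. The idea is to stretch $K$ by a change of variable, and then to use a self-affine map with a smaller H\"older exponent. This avoids any assumption on the local structure of $K$. The change of variable is a simple case of the H\"older parametrizations studied by Balka and Keleti \cite{BK}.

\begin{lem}\label{lem:compact}
Let $\alpha>0$, $0<\beta<1$ and $\varepsilon>0$. Let $K\subseteq[0,1]$ be non-empty and compact, with $\alpha\,\dimB K<1-\beta$. Then there are finitely many $\alpha$-blocks $(F_i,g_i)$ with values in $K$ and total width less than $\varepsilon$, such that for every $y\in K$
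$$
\max_i\dimH g_i^{-1}(y)=\max_i\dimP g_i^{-1}(y)=\beta.
$$
\end{lem}

\begin{proof}
Choose $s$ with $\dimB K<s<(1-\beta)/\alpha$. Let $K_n$ be the closed $2^{-n}$-neighbourhood of $K$. The function
$$
h:=\sum_{n\geq0}2^{n(1-s)}\mathbf 1_{K_n}
$$
is integrable, because $s>\dimB K$. Put $\theta(y):=\|h\|_1^{-1}\int_0^yh$ for $y\in K$. If $y<y'$ are in $K$ and $2^{-n}\leq y'-y<2^{1-n}$, then $[y,y+2^{-n}]\subseteq K_n$, so
$$
\theta(y')-\theta(y)\geq\|h\|_1^{-1}2^{-ns}\geq c(y'-y)^s
$$
with $c>0$. Thus $\theta$ is a homeomorphism of $K$ onto a compact set $K'\subseteq[0,1]$, and $\theta^{-1}$ satisfies a H\"older bound with exponent $1/s$.

Let $\eta:=\alpha s<1-\beta$. For a large integer $N$, put $r:=N^{-1/\beta}$ and $M:=\lceil r^{-\eta}\rceil$. Then $MNr\leq2r^{1-\beta-\eta}<1$. Let $E$ be the self-similar set generated by $MN$ similarities of ratio $r$ which map $[0,1]$ onto disjoint subintervals. It is Lebesgue null. Code its points by pairs
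$$
(u,v)\in\{0,\ldots,M-1\}^\N\times\{1,\ldots,N\}^\N.
$$
If two codes first differ at place $n+1$, the distance between the points is comparable to $r^n$. Define
$$
G\colon E\to[0,1],\qquad G(u,v):=\sum_{n\geq1}u_nM^{-n}.
$$
Since $M^{-n}\leq r^{\eta n}$, the map $G$ is $\eta$-H\"older. Each of its fibres consists of one or two sets $\{u\}\times\{1,\ldots,N\}^\N$. These have Hausdorff and packing dimension $\log N/\log(1/r)=\beta$.

Put $F:=G^{-1}(K')$ and $g:=\theta^{-1}\circ G$. Then $g$ satisfies a H\"older bound with exponent $\eta/s=\alpha$, and its fibre over every $y\in K$ has both dimensions equal to $\beta$. After a dilation, $(F,g)$ is an $\alpha$-block. Since $F$ is compact and null, it is covered by finitely many closed intervals of total length less than $\varepsilon$. The restrictions of $g$ to these intervals are the required blocks.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:H} and~\ref{thm:smooth}]
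The conditions are necessary by Lemmas~\ref{lem:upper} and~\ref{lem:smooth}. For the converse we may assume $d=1$. Indeed, if $f_1\in\cF_1^\alpha$ has the profile $\Phi-(d-1)$, then $f(x):=f_1(x_1)$ has the profile $\Phi$ by (P3).

Let $0<\beta<\beta'<1$ be rational. If $\alpha>0$, then by \eqref{eq:H} and (P1) the set $\{\Phi>\beta'\}$ is a countable union of compact sets $K$ with $\alpha\,\dimB K<1-\beta$. Apply Lemma~\ref{lem:compact} to each non-empty one. If $\alpha=0$, write $\{\Phi>\beta'\}$ as any countable union of compact sets, and apply the lemma with the exponent $(1-\beta)/2$ in place of $\alpha$.

Altogether the lemma is used countably many times, so we can choose the numbers $\varepsilon$ to have a finite sum. All the blocks take values in $\{\Phi>0\}$. Lemma~\ref{lem:glue} gives $f\in\cF_1^\alpha$ with
\begin{equation}\label{eq:equal}
\Phi_f(y)=\Psi_f(y)=\sup\big(\{0\}\cup\{\beta\in\mathbb Q:0<\beta<\Phi(y)\}\big)=\Phi(y)
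\end{equation}
for every $y\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
The condition is necessary by Lemma~\ref{lem:upper}. If it holds, extend $\Phi$ by $d-1$ outside $K$. For $\beta\geq d-1$ the set $\{\Phi>\beta\}$ is relatively open in $K$, hence $F_\sigma$, and Theorem~\ref{thm:H} applies.
\end{proof}

\section{Level-set spectrum}

We use basic facts on analytic sets from \cite{Ke}. In particular, a non-empty analytic set is a continuous image of $\N^\N$, and an uncountable one contains a homeomorphic copy of $\{0,1\}^\N$. A map is called \emph{$F_\sigma$-measurable} if the preimage of every open set is $F_\sigma$. Pointwise limits of continuous maps have this property.

\begin{lem}\label{lem:digits}
Let $A\subseteq[0,1]$ be a non-empty analytic set and let $0\leq t<1$. There are a compact set $K\subseteq[0,1]$ with $\dimP K=t$ and an $F_\sigma$-measurable surjection $K\to A$ all of whose fibres have Hausdorff dimension $t$.
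\end{lem}

\begin{proof}
Let $\varphi\colon\N^\N\to A$ be a continuous surjection. For $z\in\{0,1\}^\N$ with ones at the places $n_1<n_2<\cdots$, put $a(z):=(n_1,n_2-n_1,\ldots)$. If this sequence is finite, complete it with $1,1,\ldots$. The map $a$ is the pointwise limit of the continuous maps $z\mapsto a(z_1,\ldots,z_n,0,0,\ldots)$. Hence $\varphi\circ a$ is an $F_\sigma$-measurable map of $\{0,1\}^\N$ onto $A$.

Choose disjoint sets $P,Q\subseteq\N$ such that $P$ has density $t$, and $Q$ is infinite and has density $0$. Let $K$ be the set of sums $\sum_{n\in P\cup Q}e_n2^{-n}$ with $e_n\in\{0,1\}$. The complement of $P\cup Q$ is infinite, so the digits $e_n$ are well-defined continuous functions on $K$. The set $K$, and each subset obtained by fixing the digits in $Q$, has Hausdorff and box dimension $t$; see \cite[Chapter 1]{BP}. The required map is $\varphi\circ a$ applied to the sequence $(e_n)_{n\in Q}$.
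\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Suppose that $S=S_f$. By Lemma~\ref{lem:upper}, $\Phi_f$ is a Borel function, so $D=\Phi_f([0,1])\cap[d-1,d]$ is analytic. This is (i) for $t<0$. For $t\geq0$, Frostman's lemma shows that $S(\beta)>t$ if and only if there are $m\in\N$, a rational $s>t$ and a Borel probability measure $\mu$ on $[0,1]$ such that
$$
\mu(\{\Phi_f=\beta\})=1\quad\text{and}\quad\mu(I)\leq m|I|^s\text{ for all open intervals }I.
$$
For fixed $m$ and $s$ this is a Borel condition on $(\beta,\mu)$, so (i) follows by projection.

Condition (ii) is trivial for $\beta=d-1$. For $\beta>d-1$ it follows from Lemma~\ref{lem:upper}, since $\{\Phi_f=\beta\}\subseteq\{\Phi_f>\beta'\}$ for all $\beta'<\beta$. The same lemma shows that $\{\Phi_f>d-\alpha\}$ is a countable union of sets of dimension less than $1$. Hence $\Phi_f(y)\in D\cap[d-1,d-\alpha]$ for Lebesgue almost every $y$. If this set of values is countable, one of them is taken on a set of positive measure, and $S$ equals $1$ there. This proves (iii).

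Conversely, assume (i)--(iii). As before, we may take $d=1$. By Theorem~\ref{thm:H}, it suffices to find $\Phi\colon[0,1]\to[0,1]$ which satisfies \eqref{eq:H} and has $\dimH\{\Phi=\beta\}=S(\beta)$ for all $\beta$.

For every rational $t\in[0,1)$ such that the analytic set $A_t:=\{S\geq t\}$ is non-empty, take the set $K_t$ and the map $K_t\to A_t$ from Lemma~\ref{lem:digits}. Move the sets $K_t$ by similarities into distinct intervals $[4^{-j},2\cdot4^{-j}]$, $j\in\N$, and let $\Phi$ equal the given map on each $K_t$. The remainder $R:=[0,1]\setminus\bigcup_tK_t$ is an $F_\sigma$ set containing an interval.

If $S(\beta_0)=1$ for some $\beta_0$, put $\Phi:=\beta_0$ on $R$. Note that $\beta_0\leq1-\alpha$ by (ii). Otherwise, by (iii), there is a continuous injection of $\{0,1\}^\N$ into $D\cap[0,1-\alpha]$. In this case define $\Phi$ on $R$ by applying this injection to the binary expansion, taken to be terminating at dyadic rationals less than $1$. Points whose expansion has a given beginning form an interval, so $\Phi|_R$ is $F_\sigma$-measurable. It is also injective.

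In both cases $\Phi$ is $F_\sigma$-measurable with values in $D$, and $\Phi\leq1-\alpha$ on $R$. For $\beta\in D$, the set $\{\Phi=\beta\}$ meets $K_t$ in a set of dimension $t$ if $t\leq S(\beta)$, and misses $K_t$ otherwise. It meets $R$ in at most one point, unless $\beta=\beta_0$. Hence its Hausdorff dimension is $S(\beta)$.

Finally we check the inequality in \eqref{eq:H}. It is trivial for $\beta\leq1-\alpha$. For larger $\beta$, the set $\{\Phi>\beta\}$ misses $R$. It meets $K_t$ only if $S(\beta')\geq t$ for some $\beta'>\beta$, and then $\alpha\dimP K_t=\alpha t\leq1-\beta$ by (ii).
\end{proof}

\section{Packing profile}

For Theorem~\ref{thm:P} we need blocks which raise the packing dimension of a level set without changing its Hausdorff dimension. We let the fibres branch only during a sparse sequence of long ranges of scales. This device goes back to Tricot \cite{T}; it is applied to level sets of weighted Birkhoff averages in \cite[Section 4]{BRS}. Here the scales depend on the level, and the pattern of branching encodes membership in an analytic set.

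\begin{lem}\label{lem:analytic}
Let $0<\alpha\leq1$, $0<\beta<1$ and $\varepsilon>0$. Let $A\subseteq[0,1]$ be a non-empty analytic set with $\alpha\dimH A<1-\beta$. Then there are at most countably many $\alpha$-blocks $(F_i,g_i)$ of total width less than $\varepsilon$ such that
\begin{enumerate}[{\bf (i)}]
\item for $y\notin A$, every set $g_i^{-1}(y)$ is countable;
\item for $y\in A$, $\sup_i\dimH g_i^{-1}(y)=0$ and $\sup_i\dimP g_i^{-1}(y)=\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s:=(1-\beta)/\alpha$, so that $\mathcal H^s(A)=0$. For a closed dyadic interval $J\subseteq[0,1]$ put
$$
\ell(J):=|J|^{1/\alpha},\qquad N(J):=\lceil\ell(J)^{-\beta}\rceil,\qquad w(J):=2(2N(J)+1)\ell(J).
$$
Then $\ell(J)\leq w(J)\leq10\,\ell(J)^{1-\beta}=10|J|^s$.

\smallskip
\emph{Step 1: intervals of levels.} All covers below consist of closed dyadic intervals which meet $A$ and have disjoint interiors. Choose a cover $\cJ_0$ of $A$ with $\sum_{J\in\cJ_0}|J|^s<\varepsilon/(2\cdot3^{1/\alpha})$. For $n\geq1$ and $J\in\cJ_{n-1}$, choose a cover $\cC(J)$ of $A\cap J$ by subintervals of $J$ with
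\begin{equation}\label{eq:cover}
\sum_{J'\in\cC(J)}|J'|^s\leq\frac{\ell(J)^n}{30}.
\end{equation}
Let $\cJ_n$ be the union of these families. A \emph{branch} is a sequence $(J_n)_{n\geq0}$ with $J_0\in\cJ_0$ and $J_n\in\cC(J_{n-1})$. Its intervals shrink to a point. Every point of $A$ is the limit of a branch. No point is the limit of more than two branches, since the intervals of $\cJ_n$ have disjoint interiors.

\smallskip
\emph{Step 2: intervals in the domain.} A \emph{word} is a finite or infinite sequence
$$
\omega=\big(J_0,(J_1,i_1),(J_2,i_2),\ldots\big)
$$
with $J_0\in\cJ_0$, $J_n\in\cC(J_{n-1})$ and digits $i_n\in\{0,\ldots,N(J_n)\}$. To each finite word with last interval $J$ we assign a closed interval of length $2\ell(J)$, starting with $[0,2\ell(J_0)]$ for the word $(J_0)$.

Suppose this has been done for a word $u$ with last interval $J$. Identify the interval of $u$ with $[0,2\ell(J)]$ by a translation. Apply Lemma~\ref{lem:layout} with
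$$
Z=J,\qquad\tau(z)=\ell(J)\frac{z-\min J}{|J|}
$$
to the pairs $(\min J',w(J'))$, $J'\in\cC(J)$. By \eqref{eq:cover}, the resulting intervals lie in $[0,2\ell(J)]$. We call them \emph{slots}. Divide the slot of $J'$ into $2N(J')+1$ equal parts, and assign the first, third, \dots, last part to the extensions of $u$ by $(J',0),\ldots,(J',N(J'))$.

An infinite word $\omega$ determines the point $x(\omega)$ common to the intervals of its prefixes, and the point $y(\omega)\in\bigcap_nJ_n$. We claim that for distinct infinite words $\omega,\omega'$ with the same $J_0$, the number $\delta:=|x(\omega)-x(\omega')|$ is positive and
\begin{equation}\label{eq:holder}
|y(\omega)-y(\omega')|\leq3\delta^\alpha.
\end{equation}
Let $n$ be the first place where the words differ. If $J_n=J_n'$, then $\delta\geq2\ell(J_n)$, while $|y(\omega)-y(\omega')|\leq|J_n|=\ell(J_n)^\alpha$. Otherwise put $t:=|\min J_n-\min J_n'|/|J_{n-1}|\leq1$. By Lemma~\ref{lem:layout}(a),
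$$
\delta\geq\ell(J_n)+\ell(J_n')+t\,\ell(J_{n-1}).
$$
On the other hand, $|y(\omega)-y(\omega')|\leq|J_n|+|J_n'|+t|J_{n-1}|$. Since $t\leq t^\alpha$, each of these three terms is at most $\delta^\alpha$. This proves the claim.

\smallskip
\emph{Step 3: the blocks.} Let $\varphi\colon\N^\N\to A$ be a continuous surjection, and let $[a_1,\ldots,a_k]$ denote a cylinder of $\N^\N$. For an infinite word, let $n_1<n_2<\cdots$ be the places of its non-zero digits. Call the word \emph{admissible} if
$$
J_{n_k}\cap\varphi([n_1,n_2-n_1,\ldots,n_k-n_{k-1}])\neq\emptyset
$$
whenever $n_k$ exists. This is a condition on its finite prefixes.

Fix $J_0\in\cJ_0$. Let $X$ be the set of points $x(\omega)$ for admissible words $\omega$ starting with $J_0$. It is non-empty, since all digits may be zero. By \eqref{eq:holder}, the map $x(\omega)\mapsto y(\omega)$ extends continuously to a map $g$ on $F:=\overline X$. After a dilation by $3^{1/\alpha}$, the pair $(F,g)$ is an $\alpha$-block. As $\ell(J_0)\leq|J_0|^s$, these blocks have total width less than $\varepsilon$.

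We show that $g^{-1}(y)\setminus X$ is countable for every $y$. Let $x$ belong to this set, and write $x=\lim_mx(\omega^m)$ with $\omega^m$ admissible. Pass to subsequences to make the first, second, \dots\ letters of $\omega^m$ constant. If this could be continued forever, the limit word would be admissible and $x$ would lie in $X$. So along some subsequence the words share a prefix $u$, and their next letters are all distinct. Each interval carries only finitely many digits, so we may assume that the intervals $J^m$ in these letters are distinct. Then $|J^m|\to0$, and hence $\min J^m\to y$. By Lemma~\ref{lem:layout}(b), there are at most two such points $x$ for each $u$. There are only countably many finite words $u$.

If an admissible word $\omega$ has infinitely many non-zero digits, the continuity of $\varphi$ gives $y(\omega)=\varphi(n_1,n_2-n_1,\ldots)\in A$. So for $y\notin A$, all points of $g^{-1}(y)\cap X$ come from at most two branches and from digit sequences which are eventually zero. This proves (i).

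\smallskip
\emph{Step 4: upper bounds.} Fix a branch $(J_n)$, and let $E$ be the set of points $x(\omega)$ for all infinite words with this branch. By Steps 1 and 3, the upper bounds in (ii) follow once we show that $\dimH E=0$ and $\dimB E\leq\beta$.

Write $\ell_n:=\ell(J_n)$, $N_n:=N(J_n)$ and $P_n:=\prod_{k=1}^n(N_k+1)$. By \eqref{eq:cover}, $\ell_n\leq\ell_{n-1}^n/30$. Also $N_k+1\leq3\ell_k^{-\beta}\leq\ell_k^{-2}$ for $k\geq1$. Therefore, for $n\geq2$,
\begin{equation}\label{eq:count}
P_{n-1}\leq\ell_{n-1}^{-4}\leq\ell_n^{-4/n}\quad\text{and}\quad P_n\leq3\ell_n^{-\beta-4/n}.
\end{equation}
The set $E$ is covered by $P_{n-1}$ slots of length at most $10\ell_n^{1-\beta}$. By \eqref{eq:count}, $P_{n-1}\ell_n^{(1-\beta)t}\to0$ for every $t>0$, so $\dimH E=0$.

Now let $\ell_n\leq r<\ell_{n-1}$ with $n\geq3$. The number of intervals of length $r$ needed to cover $E$ is at most
$$
P_{n-1}\big(1+10\ell_n^{1-\beta}/r\big).
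$$
If $r\geq\ell_n^{1-\beta}$, this is at most $11P_{n-1}\leq33\,r^{-\beta-4/(n-1)}$. If $r<\ell_n^{1-\beta}$, it is at most
$$
11P_{n-1}r^{-\beta}\leq11\,\ell_n^{-4/n}r^{-\beta}\leq11\,r^{-\beta-4/(n(1-\beta))}.
$$
Hence $\dimB E\leq\beta$.

\smallskip
\emph{Step 5: lower bound.} Let $y=\varphi(a)\in A$, choose a branch with limit $y$, and put $n_k:=a_1+\dots+a_k$. Every word with this branch whose non-zero digits are exactly at the places $n_k$ is admissible. The corresponding points form a compact set $M\subseteq g^{-1}(y)$.

An open set meeting $M$ contains all points of $M$ with some given prefix. Hence, for all large $k$, it contains $N_{n_k}\geq\ell_{n_k}^{-\beta}$ points of $M$ at mutual distances at least $\ell_{n_k}$. By (P2), $\dimP M\geq\beta$. This completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
The conditions are necessary by Lemma~\ref{lem:upper} and the inequality $\dimH\leq\dimP$. For the converse we may assume $d=1$, by (P3).

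Take the blocks constructed for $\Phi$ in the proof of Theorem~\ref{thm:H}. As in \eqref{eq:equal}, they contribute $\Phi(y)$ to both dimensions at the level $y$. For each pair of rationals $0<\beta<\beta'<1$ such that $A:=\{\Psi>\beta'\}$ is non-empty, add the blocks given by Lemma~\ref{lem:analytic}. The lemma applies by \eqref{eq:P}; if $\alpha=0$, we use it with the exponent $(1-\beta)/2$. Choose the numbers $\varepsilon$ so that the total width stays finite.

The new blocks contribute $0$ to the Hausdorff dimension and $\Psi(y)$ to the packing dimension at the level $y$. So Lemma~\ref{lem:glue} gives $f\in\cF_1^\alpha$ with $\Phi_f=\Phi$ and $\Psi_f=\max\{\Phi,\Psi\}=\Psi$.
\end{proof}

\end{document}
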